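\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}

\title{A short proof of the box-crossing property\\
for critical oriented percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the box-crossing property of Duminil-Copin, Tassion and
Teixeira for critical oriented percolation on the square lattice. It rests on two
observations:
\begin{itemize}
\item A reflection inequality turns a horizontal crossing into a diagonal path, running
between two prescribed times.
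\item Two opposite diagonal paths connect two vertical crossings of any width, provided
that each of these is localized at a single instant.
\end{itemize}
The resulting block event yields the long vertical crossings, the long horizontal crossings
and the supercritical finite-size criterion at once. We also deduce the polynomial decay of
the survival probability and the polynomial bounds on the width of the critical cluster.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Oriented percolation is a basic model of growth with a phase transition, and a discrete-time
counterpart of the contact process; see \cite{Dur84} for a survey. It lives on
$\bbL:=\{(x,t)\in\bbZ^2:x+t\text{ even}\}$, with oriented edges from $(x,t)$ to
$(x\pm1,t+1)$. We call $t$ the \emph{time}. Under $\bbP_p$, edges are independently
\emph{open} with probability $p$. We write $A\to B$ if an oriented path of open edges leads
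from $A$ to $B$, and we set $\ell_n:=\bbZ\times\{n\}$. There is $p_c\in(0,1)$ such that the
probability of an infinite open path from the origin is zero for $p<p_c$ and positive for
$p>p_c$.

At $p_c$, the cluster of the origin is finite \cite{BG90}. Polynomial lower bounds on its
survival probability and on the fluctuations of its right edge go back to Durrett, Schonmann
and Tanaka \cite{DST89}. Polynomial upper bounds were obtained by Duminil-Copin, Tassion and
Teixeira \cite{DTT}, as consequences of their \emph{box-crossing property}. This property has
since been applied to hyperscaling \cite{Sak}, to random environments \cite{LV} and to
first-passage percolation \cite{Spe}. We know of no proof of it other than the original one.
The purpose of this paper is to give a simpler one.

\subsection{Main results}

We begin with the two applications, so that our numbering agrees with \cite{DTT}. The
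subscript $p$ is omitted when $p=p_c$.

\begin{theorem}\label{thm:decay}
For some $\varepsilon>0$ and all $n\ge1$,
\[
\varepsilon\, n^{-(1-\varepsilon)/2}\le\bbP(0\to\ell_n)\le n^{-\varepsilon}.
\]
\end{theorem}

The upper bound is the result of \cite{DTT}, and the lower bound is the one in the last
remark of that paper. Theorem~1.1 of \cite{DTT} also states the lower bound
$\varepsilon n^{-1/5}$, which \emph{we do not prove}. It is derived there from
$\bbP(0\to\ell_n)\ge cw_n^{-1/2}$ and $w_n\ge cn^{2/5}$, with $w_n$ as below, whereas this
step appears to need an upper bound on $w_n$.

Let $R_n$ be the \emph{right edge}, that is, the largest $x$ such that
$(-\infty,0]\times\{0\}\to(x,n)$.

\begin{theorem}\label{thm:width}
For some $\varepsilon>0$ and all $n\ge1$,
\[
\varepsilon\, n^{1/2}\le\bbE(R_n\mid 0\to\ell_n)\le n^{1-\varepsilon}.
\]
\end{theorem}

This contains Theorem~1.2 of \cite{DTT}, where the exponent on the left is $2/5$. The
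improvement is not new: Spece \cite{Spe} recently obtained an exponent larger than $1/2$.

We now come to the main theorem. Let $V_p(m,n)$ be the probability that $[0,m]\times[0,n]$ is
\emph{crossed vertically}, meaning that it contains an open path from its bottom side to its
top side. Let $H_p(m,n)$ be the probability that it is \emph{crossed from left to right},
defined in the same way.

\begin{theorem}[box-crossing property, \cite{DTT}]\label{thm:box}
There are $c>0$ and a nondecreasing sequence of positive integers $w_n$ such that, for all
$n\ge3$,
\begin{align*}
c&\le H(3w_n,n)\le H(w_n,3n)\le1-c,\\
c&\le V(w_n,3n)\le V(3w_n,n)\le1-c.
\end{align*}
\end{theorem}

The condition $n\ge3$, implicit in \cite{DTT}, is necessary: for $n\le2$, one has $H(3w,n)=0$
if $w\ge1$, and $V(0,3n)=0$.

\paragraph{Idea of the proof}
The obvious way to join two vertical crossings is by a horizontal crossing wider than both.
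The difficulty is that the vertical crossings available at the outset are wider than the
horizontal ones. In \cite{DTT} this is overcome in stages. One lemma widens horizontal
crossings slightly. A second lemma lengthens vertical crossings by chaining arches along a
wall. A distinction between two cases shows that the second lemma applies, and the first is
then iterated.

Here we never compare the widths. A vertical crossing, however wide, can be localized
\emph{at one instant} by the square-root trick. This is enough to attach it to a pair of
diagonal paths forming an X, and the gluing is a one-line formula, \eqref{eq:X} below. No
arches, case distinction or iteration are needed, and the same block serves for the
renormalization. In addition, $w_n$ is simply a multiple of a quantile of $H$, and a first
moment bound replaces the induction on scales in the subcritical criterion.

\paragraph{What is borrowed}
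To produce the diagonal paths, we condition on an extremal path and use a reflection. This is
the device of Russo, Seymour and Welsh \cite{Rus78,SW78}, and it was adapted to oriented paths
in the first half of the proof of \cite[Lemma~2.2]{DTT}. The use of two finite-size criteria
and of a covering by boxes also follows \cite{DTT}. Crossing tilted paths to build blocks is
classical \cite{Dur84}, and Sakai \cite{Sak} joins two narrow paths by two opposite horizontal
crossings, after assuming Theorem~\ref{thm:box}. The first moment bound is in the style of
Hammersley \cite{Ham57}; see also \cite{DT16}. No result of \cite{DTT} is used.

\subsection{Preliminaries}

\paragraph{Paths and symmetries}
Subsets of the plane stand for their intersections with $\bbL$. We view an oriented path as a
function $\gamma$ of time, with vertices $(\gamma(t),t)$. The difference of two paths is even
and changes by at most $2$ at each step, so they cannot exchange their order without meeting.
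Hence, for two paths on the same time interval,
\begin{equation}\label{eq:lattice}
\gamma\wedge\gamma'\text{ and }\gamma\vee\gamma'\text{ are paths made of edges of $\gamma$ and
$\gamma'$,}
\end{equation}
where $\wedge$ and $\vee$ denote the pointwise minimum and maximum. The model is invariant
under translations by vectors of $\bbL$, under $x\mapsto-x$, and under $t\mapsto-t$ (which
reverses paths). For even $a,n\ge2$ and $k\ge1$,
\begin{equation}\label{eq:H}
H_p(ka,n)\le H_p(a,n)^k\qquad\text{and}\qquad 1-H_p(2a,2n)\ge(1-H_p(a,n))^2.
\end{equation}
Both follow from the independence of edge-disjoint boxes. For the second, note that a
left-right crossing of $[0,2a]\times[0,2n]$ contains one of $[0,a]\times[0,n]$ or one of
$[a,2a]\times[n,2n]$.

\paragraph{Two inputs from percolation theory}
The first is Harris' inequality (see \cite{Gri99}): if $E$ and $F$ are both increasing or both
decreasing, then $\bbP_p(E\cap F)\ge\bbP_p(E)\bbP_p(F)$. It implies the square-root trick: if
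$E_1,\dots,E_k$ are increasing and equally likely, then
\begin{equation}\tag{SRT}\label{eq:SRT}
\bbP_p(E_1)\ge1-\big(1-\bbP_p(E_1\cup\dots\cup E_k)\big)^{1/k}.
\end{equation}
The second is that finitely dependent oriented percolation survives at high density
(\cite{LSS97} or \cite[Theorem~7.65]{Gri99}, together with \cite[Section~10]{Dur84}):
\begin{itemize}
\item[(D)] For every $d$ there is $\delta>0$ with the following property. Let
$(Y_z)_{z\in\bbL}$ be $\{0,1\}$-valued random variables, each equal to $1$ with probability at
least $1-\delta$, such that any two subfamilies at $\ell^\infty$-distance more than $d$ are
independent. Then, with positive probability, $Y=1$ along an infinite oriented path from the
origin.
\end{itemize}

\paragraph{Organization of the paper}
Section~\ref{sec:rsw} constructs the block event, and Section~\ref{sec:box} completes the proof
of Theorem~\ref{thm:box}. Theorems~\ref{thm:decay} and~\ref{thm:width} are deduced in
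Section~\ref{sec:poly}.

\section{A Russo-Seymour-Welsh type estimate}\label{sec:rsw}

In this section, we fix $p\in(0,1)$, even integers $m,n\ge2$ and an integer $K\ge1$. Set
\[
M:=(K+3)m,\qquad h:=H_p(6m,n),\qquad q:=1-\big(1-V_p(Km,2n)\big)^{1/(2K)}.
\]

\begin{theorem}[RSW type estimate]\label{thm:rsw}
For every $k\ge3$,
\[
\min\big\{V_p(2M,kn),\,H_p((k-2)m,kn)\big\}\ge(q^5h^2)^{k+1}.
\]
\end{theorem}

The proof uses the block event $G:=S\cap D^+\cap D^-$, where
\begin{align*}
S&:=\{\text{some open path $\pi$ on $[-n,n]$ has }|\pi(0)|\le m,\ |\pi|\le Km\},\\
D^+&:=\{\text{some open path $\alpha$ on $[0,n]$ has }\alpha(0)\le-2m,\ \alpha(n)\ge2m,\
|\alpha|\le M\},\\
D^-&:=\{\text{some open path $\beta$ on $[0,n]$ has }\beta(0)\ge2m,\ \beta(n)\le-2m,\
|\beta|\le M\}.
\end{align*}
Call $(i,j)\in\bbZ^2$ \emph{good} if the translate of $G$ by $(im,jn)$ occurs. We first show
that good sites can be glued.

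\begin{lemma}[gluing]\label{lem:glue}
Let $(i_0,0),\dots,(i_k,k)$ be good, with $|i_{j+1}-i_j|\le1$. Then there is an open path
$\gamma$ on $[0,kn]$ such that $|\gamma(jn)-i_jm|\le m$ for $j\le k$, and $|\gamma-i_jm|\le M$
on $[jn,(j+1)n]$ for $j<k$.
\end{lemma}

\begin{proof}
For each $j$, choose a path $\pi_j$ realizing the translate of $S$ by $(i_jm,jn)$. It suffices
to connect $(\pi_j(jn),jn)$ to the next such point inside the required strip. By translation,
assume that $j=0$ and $i_0=0$. Then $\pi_0(0)$ and $\pi_1(n)$ lie in $[-2m,2m]$. Let $\alpha$
and $\beta$ realize $D^+$ and $D^-$. On $[0,n]$, all four paths are defined and stay in
$[-M,M]$. By \eqref{eq:lattice},
\begin{equation}\label{eq:X}
\gamma:=(\pi_0\wedge\beta)\vee(\pi_1\wedge\alpha)
\end{equation}
is an open path in the same strip. Since $\alpha(0)\le\pi_0(0)\le\beta(0)$, it starts at
$\pi_0(0)$. Since $\beta(n)\le\pi_1(n)\le\alpha(n)$, it ends at $\pi_1(n)$.
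\end{proof}

It remains to estimate $\bbP_p(G)$. For $|t|\le n$, let $S_t$ be the event that $S$ is realized
by a path with $\pi(t)\le0$. Consider a vertical crossing of $[0,Km]\times[-n,n]$. At time $0$
it is within $m$ of a line $x=im$ with $1\le i\le K$. It stays within $Km$ of this line, and at
time $t$ it is weakly to its left or weakly to its right. So it realizes one of $2K$ translated
or reflected copies of $S_t$, and \eqref{eq:SRT} gives
\begin{equation}\label{eq:S}
\bbP_p(S)\ge\bbP_p(S_t)\ge q.
\end{equation}

The diagonal paths come from an analogue of L\'evy's maximal inequality: a path which reaches
$x=3m$ at some time can be made to end in $x\ge2m$ at time $n$. Set
\[
B:=[-M,M]\times[0,n],\qquad Z:=\{3m\}\times[0,n],\qquad T:=[2m,M]\times\{n\}.
\]

\begin{lemma}[reflection inequality]\label{lem:levy}
Let $A\subset B\cap\{x<3m\}$ contain, along with any of its vertices, all vertices of $B$ to its
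left in the same row. Then
\[
\bbP_p(A\to T\text{ in }B)\ge q\,\bbP_p(A\to Z\text{ in }B).
\]
\end{lemma}

\begin{proof}
An \emph{arm} is a path in $B$ from $A$ to $Z$ which meets $A\cup Z$ only at its endpoints.
Every path in $B$ from $A$ to $Z$ contains an arm. We give an arm the value $-\infty$ before it
starts and $+\infty$ after it ends. If an arm starts while another is under way, it starts to
the left of it, by the assumption on $A$. The first of two arms to end does so weakly to the
right of the other. With \eqref{eq:lattice}, this shows that the maximum of two open arms is an
open arm. Thus, when $A\to Z$ in $B$, there is a largest open arm $\Gamma$.

Fix an arm $\gamma$, with time interval $[s,t]$. Call an edge \emph{free} if it lies in the time
interval $[t,n]$, or if it lies in $[s,t]$ and has an endpoint strictly to the left of $\gamma$.
The event $\{\Gamma=\gamma\}$ says that $\gamma$ is open and that no other arm
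$\gamma'\ge\gamma$ is. None of these arms uses a free edge. Hence $\{\Gamma=\gamma\}$ is
independent of
\[
E_\gamma:=\{\text{some path in $B$ from $A$ to $T$ uses only edges of $\gamma$ and open free
edges}\}.
\]

By \eqref{eq:S}, applied to the translate of $S_{t-n}$ by $(3m,n)$, with probability at least
$q$ there is an open path $\pi$ on $[0,n]$, inside $B$, with
\[
\pi(t)\le3m=\gamma(t)\qquad\text{and}\qquad\pi(n)\ge2m.
\]
In this case, follow $\gamma\wedge\pi$ on $[s,t]$ and then $\pi$ on $[t,n]$. This path starts in
$A$ and ends in $T$, and each of its edges outside $\gamma$ is a free edge of $\pi$. So
$\bbP_p(E_\gamma)\ge q$, and
\[
\bbP_p(A\to T\text{ in }B)\ge\sum_\gamma\bbP_p(\Gamma=\gamma)\,\bbP_p(E_\gamma)
\ge q\,\bbP_p(A\to Z\text{ in }B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rsw}]
Let $A_1:=[-M,-2m]\times\{0\}$ and $A_2:=[-M,-3m]\times[0,n]$, so that
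$D^+=\{A_1\to T\text{ in }B\}$. The half-turn $(x,t)\mapsto(-x,n-t)$ maps the event
$\{A_1\to Z\text{ in }B\}$ to the event $\{A_2\to T\text{ in }B\}$. Using
Lemma~\ref{lem:levy} for $A_1$ and for $A_2$, we find
\[
\bbP_p(D^+)\ge q\,\bbP_p(A_1\to Z\text{ in }B)=q\,\bbP_p(A_2\to T\text{ in }B)\ge q^2h.
\]
By symmetry, \eqref{eq:S} and Harris' inequality,
\begin{equation}\label{eq:G}
\bbP_p(G)\ge q^5h^2.
\end{equation}
Now apply Lemma~\ref{lem:glue}. If the sites $(0,j)$, $0\le j\le k$, are good, then
$[-M,M]\times[0,kn]$ is crossed vertically. If the sites $(j,j)$, $0\le j\le k$, are good, then
$[m,(k-1)m]\times[0,kn]$ is crossed from left to right. By Harris' inequality, each of these
events has probability at least $\bbP_p(G)^{k+1}$.
\end{proof}

\section{The box-crossing property}\label{sec:box}

Criticality enters only through the next lemma, which is proved at the end of the section.

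\begin{lemma}[finite-size criteria]\label{lem:crit}
There is $\eta\in(0,1)$ such that, for all even $m,n\ge2$,
\begin{itemize}
\item[(i)] $\max\{H(m,n),V(3m,n)\}\ge1/12$,
\item[(ii)] $\min\{H(6m,n),V(48m,2n)\}<1-\eta$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
We write $N$ for the height in the statement. The middle inequalities hold by inclusion. Fix an
integer $r$ with $(1-\eta^2)^r<1/12$, and set $K:=72r$ and $k:=6K+20$. These are absolute
constants.

Let $n:=2\lfloor N/(2k)\rfloor$. Note that $H(12,n)\ge1-(1-p_c^{12})^{\lfloor n/12\rfloor}$. So
there is $N_0\ge3$ such that, for $N\ge N_0$, we have $kn\le N\le2kn$ and $H(12,n)\ge1-\eta$. For
$3\le N<N_0$ we take $w_N:=1$, which puts all four probabilities in $(0,1)$. For $N\ge N_0$, let
\[
m:=\text{the largest even integer with }H(6m,n)\ge1-\eta,\qquad w_N:=(2K+6)m.
\]
Then $2\le m\le n/6$, the sequence $w_N$ is nondecreasing, and $3w_N=(k-2)m$. Put $a:=24m$. Since
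$H(12m,n)<1-\eta\le H(6m,n)$, \eqref{eq:H} and Lemma~\ref{lem:crit}(ii) give
\begin{equation}\label{eq:block}
H(a,2n)\le1-\eta^2\qquad\text{and}\qquad V(2a,2n)\le1-\eta.
\end{equation}

\noindent\textbf{Lower bounds.}
By \eqref{eq:H} and \eqref{eq:block}, $H(ra,2n)<1/12$. So Lemma~\ref{lem:crit}(i) gives
$V(Km,2n)=V(3ra,2n)\ge1/12$. In Theorem~\ref{thm:rsw} we therefore have $q^5h^2\ge g$ for an
absolute constant $g>0$, and
\[
H(3w_N,N)\ge H((k-2)m,kn)\ge g^{k+1},\qquad V(w_N,3N)\ge V(2M,6kn)\ge g^{6k+1}.
\]

\noindent\textbf{Upper bounds.}
The box $Q:=[0,ka]\times[0,6kn]$ contains $[0,3w_N]\times[0,3N]$. Cut it into $3k$ slabs, with
time intervals $J_j:=[2jn,2(j+1)n]$. Require, for all $0\le i<k$ and $0\le j<3k$, that
\begin{itemize}
\item $[ia,(i+1)a]\times J_j$ is crossed neither from left to right nor from right to left,
\item $[ia,(i+2)a]\times J_j$ is not crossed vertically.
\end{itemize}
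By \eqref{eq:block} and Harris' inequality, these $9k^2$ decreasing events occur together with
probability at least $\eta^{18k^2}$. Suppose that they do. An open path inside one slab then
meets at most one of the lines $x\in a\bbZ$. It therefore stays in some $[ia,(i+2)a]$, and cannot
cross the slab vertically. Consequently, any open path in $Q$ lasts less than $4n$, lies in two
consecutive slabs, and meets at most two of the lines. As $N\ge4n$ and $w_N\ge2a$, we obtain
\[
\max\{V(3w_N,N),H(w_N,3N)\}\le1-\eta^{18k^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crit}]
\textbf{(i)} Let $I_j:=[jm,(j+1)m]$ and consider the polynomial
\[
\varphi(p):=\sum_{j\in\bbZ}\bbP_p\big(I_0\times\{0\}\to I_j\times\{n\}\big).
\]
Summing over the intervals visited at times $n,2n,\dots,kn$ and using independence, we get
$\bbP_p(0\to\ell_{kn})\le\varphi(p)^k$. Hence $\varphi(p)\ge1$ for $p>p_c$, and
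$\varphi(p_c)\ge1$ by continuity.

Write $H=H(m,n)$ and $V=V(3m,n)$. A path from $I_0\times\{0\}$ to $\ell_n$ either stays in
$[-m,2m]$ or traverses $I_1$ or $I_{-1}$ outwards. So each term of $\varphi(p_c)$ is at most
$V+2H$. For $|j|\ge2$, the $j$-th term is at most $H^{|j|-1}$ by \eqref{eq:H}. If $H$ and $V$ were
both less than $1/12$, we would get
\[
1\le\varphi(p_c)\le3(V+2H)+\frac{2H}{1-H}\le\frac34+\frac2{11}<1.
\]

\textbf{(ii)} Consider the event $G$ with $K=48$. It depends only on the edges of
$[-51m,51m]\times[-n,n]$. So the indicators of good sites satisfy the independence assumption of
(D) with $d=102$, whatever $m$, $n$ and $p$. Let $\delta$ be given by (D). If
$\bbP_p(G)\ge1-\delta$, then (D) and Lemma~\ref{lem:glue} show that, with positive probability,
$[-m,m]\times\{0\}$ is connected to every $\ell_{kn}$; this forces $p\ge p_c$. Letting
$p\uparrow p_c$, we get $\bbP(G)\le1-\delta$. By \eqref{eq:G}, it suffices to choose $\eta$ so small
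that $(1-\eta^{1/96})^5(1-\eta)^2>1-\delta$.
\end{proof}

\section{Proofs of the polynomial bounds}\label{sec:poly}

The proof of Theorem~\ref{thm:box} is complete, and we turn to its consequences. Except for the
lower bound in Proposition~\ref{prop:w}, the arguments are condensed from
\cite[Section~4]{DTT}. Unless stated otherwise, $n\ge N_0$, so that $w:=w_n$ is a multiple of $4$.
The constant $c$ is that of Theorem~\ref{thm:box}, and $C$ denotes constants independent of $n$.

\subsection{Comparison of $R_n$ with $w_n$}

\begin{proposition}\label{prop:R}
The following bounds hold:
\begin{itemize}
\item[(i)] $\bbP(R_n\ge w)\ge c^3$ and $\bbP(R_n\le-w)\ge c^3$,
\item[(ii)] $\bbP(|R_n|>kw)\le2(1-c)^k$ for all integers $k\ge0$,
\item[(iii)] $c^6w\le\bbE(R_n\mid0\to\ell_n)\le Cw$.
\end{itemize}
\end{proposition}

\begin{proof}
All boxes in this proof have time interval $[0,n]$, and we name them by their bases. Let $U_i$ be
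the event that $[iw,(i+1)w]$ is crossed vertically. These events are independent, and
$\bbP(U_i)\ge c$.

(i) If $U_{-1}$ and $U_1$ occur and $[-w,2w]$ is crossed from left to right, then $R_n\ge w$. If
neither $[-2w,-w]$ nor $[0,w]$ is crossed from left to right, and $[-2w,w]$ is not crossed
vertically, then $R_n\le-w$. Apply Harris' inequality in both cases.

(ii) If $R_n>kw$, then the $k$ boxes $[iw,(i+1)w]$, $0\le i<k$, are crossed from left to right. If
$R_n<-kw$, then $U_{-1},\dots,U_{-k}$ all fail.

(iii) Let $L_n$ be the smallest $x$ such that $[0,\infty)\times\{0\}\to(x,n)$. On
$\{0\to\ell_n\}$, \eqref{eq:lattice} shows that $L_n\le R_n$ are the extreme positions reached from
the origin at time $n$. By symmetry, (i) and Harris' inequality,
\[
\bbE(R_n\mid0\to\ell_n)=\tfrac12\bbE(R_n-L_n\mid0\to\ell_n)
\ge w\,\bbP(R_n\ge w,\,L_n\le-w\mid0\to\ell_n)\ge c^6w.
\]
Next, let $F$ be the event that $0\to\{w\}\times[0,n]$ inside $\{x\le w\}$. Since $F\cap U_0$ implies
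$0\to\ell_n$, Harris' inequality gives $c\,\bbP(F)\le\bbP(0\to\ell_n)$. If $0\to\ell_n$ and
$R_n\ge(k+1)w$, then $F$ occurs and $[w,(k+1)w]$ is crossed from left to right. These two events are
independent, so
\[
\bbP(R_n\ge(k+1)w\mid0\to\ell_n)\le(1-c)^k/c.
\]
Summing over $k$ gives the upper bound.
\end{proof}

\subsection{Growth of $w_n$}

\begin{proposition}\label{prop:w}
There is $\varepsilon>0$ such that $C^{-1}n^{1/2}\le w_n\le Cn^{1-\varepsilon}$.
\end{proposition}

\begin{proof}
\textbf{Upper bound.} Let $f(n):=\bbE(R_n^+)$ for $n\ge1$. Restarting at time $n$ from the whole
half-line $(-\infty,R_n]$ shows that $R_{n+n'}\le R_n+R'$, where $R'$ is independent of $R_n$ and
distributed as $R_{n'}$. So $f$ is subadditive. For $n\ge N_0$, Proposition~\ref{prop:R} gives
$c^3w\le f(n)\le2w/c$. Take $n'=n$. With probability at least $c^6$ we have $R_n\ge w$ and $R'\le-w$,
in which case $R_{2n}^+\le R_n^+-w$. Therefore
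\[
f(2n)\le2f(n)-c^6w\le(2-c^7/2)f(n).
\]
Define $\varepsilon\in(0,1)$ by $2^{1-\varepsilon}=2-c^7/2$. Then $f(n)\le Cn^{1-\varepsilon}$ for
powers of two, and hence for all $n$, by subadditivity and binary expansion.

\textbf{Lower bound.} We combine Durrett's inequality for adding a rightmost site
\cite[Section~3]{Dur84} with orthogonality. This is the simplest case of the method of
\cite[Lemma~4]{Spe}. Write $p=p_c$. Each $R_t$ has finite moments, since the parallel straight paths
of length $t$ from $(-\infty,0]$ are independently open with probability $p^t$.

For $0\le t<n$, let $\xi_t$ be the indicator that the edge from $(R_t,t)$ to $(R_t+1,t+1)$ is open.
These are independent Bernoulli variables of mean $p$. Condition on the edges up to time $t$ and on
the other edges between times $t$ and $t+1$, and put $x:=R_t+1$. The set of positions reached at time
$t+1$ is some infinite $A\subset(-\infty,x-2]$ if $\xi_t=0$, and $A\cup\{x\}$ if $\xi_t=1$. Let
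$\rho(A)$ be the rightmost position reached at time $n$ from $A\times\{t+1\}$, or $-\infty$ if there
is none. The gain
\[
\rho(A\cup\{x\})-\rho(A)=\big(\rho(\{x\})-\rho(A)\big)^+
\]
is nonincreasing in $A$. It is thus at least $\rho((-\infty,x])-\rho((-\infty,x-2])$, which has mean
$2$ by translation invariance. Hence $\bbE[R_n(\xi_t-p)]\ge2p(1-p)$. By Bessel's inequality and
Proposition~\ref{prop:R}(ii),
\[
4p(1-p)\,n\le\bbE(R_n^2)\le Cw^2.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:decay} and~\ref{thm:width}}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
For large $n$, combine Propositions~\ref{prop:R}(iii) and~\ref{prop:w}. For every $n\ge1$, the
quantity $\bbE(R_n\mid0\to\ell_n)=\frac12\bbE(R_n-L_n\mid0\to\ell_n)$ lies strictly between $0$ and
$n$. The remaining values of $n$ are therefore covered by decreasing $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
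Since $0<\bbP(0\to\ell_n)<1$, it again suffices to treat large $n$. A vertical crossing of
$[0,w]\times[0,2n]$ contains a vertex $(x,n)$ such that $\ell_0\to(x,n)\to\ell_{2n}$. By independence
and time reversal,
\[
c\le V(w,2n)\le(w+1)\,\bbP(0\to\ell_n)^2,
\]
and the lower bound follows from Proposition~\ref{prop:w}.

For the upper bound, fix an integer $\lambda\ge2$ with $(1-c)^\lambda<c$. For even $n\ge N_0$,
\[
V(3w_n,\lambda n)\le V(3w_n,n)^\lambda<c\le V(w_{\lambda n},\lambda n),
\]
so $w_{\lambda n}>3w_n$. Let $F_n$ be the event that $[w/2,3w/2]\times[0,2n]$ has no left-right
crossing, its mirror image has no right-left crossing, and $[-3w/2,3w/2]\times[n,2n]$ has no vertical
crossing. This event prevents $0\to\ell_{2n}$, and $\bbP(F_n)\ge c^3$ by Harris' inequality. It depends
only on the edges of $[-3w/2,3w/2]\times[0,2n]$ which are not in $[-w/2,w/2]\times[0,n]$. So, for a
fixed even $n_0\ge N_0$, the events $F_{n_0\lambda^j}$, $j\ge0$, are independent. Thus
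$\bbP(0\to\ell_n)\le(1-c^3)^{j+1}$ whenever $n\ge2n_0\lambda^j$, which gives the polynomial decay.
\end{proof}

\end{document}
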